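\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{condition}{Condition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\bP}{\mathbf P}
\newcommand{\bB}{\mathbf B}
\newcommand{\bbC}{\mathbb C}

\title{A short proof of Gurevich's smoothness theorem for elliptic
equations with nonlocal boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
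Gurevich found the conditions under which generalized solutions of a
nonlocal elliptic problem of order $2m$ in a plane domain belong to
$W^{2m}$. We derive his theorem directly from the classical local elliptic
estimate, Hardy's inequality, and the Paley--Wiener theorem. Once the
boundary conditions are differentiated up to order $2m$, the highest
derivatives of the solution are obtained from the data by one Mellin
multiplier, and the hypotheses cancel its poles. In the border case, the
residue of the same multiplier gives the consistency condition.
\end{abstract}

\section{Introduction}

Boundary conditions that link the values of a solution at different points
go back to Carleman~\cite{Car}. Bitsadze and Samarskii~\cite{BS} linked the
values on the boundary with those on a curve inside the domain. When such a
curve reaches the boundary, solutions may be singular even though the domain
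and the data are smooth. Skubachevskii~\cite{Sk86,Sk90} built a theory of
these problems in the weighted spaces of Kondrat'ev~\cite{Kon}. Smoothness
in ordinary Sobolev spaces was studied for second-order equations
in~\cite{Sk01,G06}. For equations of order $2m$, necessary and sufficient
conditions were obtained by Gurevich~\cite{G}; see also his
monograph~\cite{G12}.

The main result of~\cite{G}, Theorem~3.1 there, states that under certain
spectral conditions every generalized solution from $W^\ell(G)$,
$0\le\ell\le2m-1$, belongs to $W^{2m}(G)$. Its proof expands the solution in
powers and logarithms, removes the Taylor polynomials of the data degree by
degree, and treats the last, critical, weight separately. It draws on a
weighted regularity theorem~\cite{G05}, on the asymptotic theory of nonlocal
problems in angles~\cite{Gas}, on Kondrat'ev's lemmas comparing weighted and
Sobolev spaces, and on a lifting theorem for the critical
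weight~\cite{Gsolv}.

We give a proof that uses none of these results. We differentiate each
boundary condition along the boundary until it has order $2m$, and we
estimate only $\nabla^{2m}u$. After the Mellin transform, $\nabla^{2m}u$ is
the product of the differentiated data and a meromorphic operator-valued
function $M(z)$. The possible poles of $M$ in the relevant strip come from
polynomials of degree less than $2m$, and $\nabla^{2m}$ annihilates them. So
$M$ is holomorphic there, and the Paley--Wiener theorem applies. Nothing is
expanded or subtracted, and the critical weight is treated like any other.

To see the cancellation, take the Laplace equation with nonlocal conditions
of order zero. Two differentiations of boundary data proportional to $r^z$
produce the factor $z(z-1)$, by which we have to divide. The zero $z=1$ lies
exactly on the line that corresponds to $W^2$. However, the second
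derivatives of the harmonic functions $(y_1\pm iy_2)^z$ contain the same
factor.

The Mellin method and the dyadic scaling that we use are
Kondrat'ev's~\cite{Kon}. Bounding the nonlocal terms by an interior estimate
goes back to Skubachevskii~\cite{Sk86}. The estimate for large values of the
spectral parameter is known~\cite{Sk90}; we reprove it by a form of Agmon's
device~\cite{Ag}. The principle that polynomial poles are harmless is that of
Dauge's ``injectivity modulo polynomials''~\cite{Da}. Closest in method is the
work of Costabel, Dauge, and Nicaise~\cite{CDN}, who analyze Sobolev seminorms
on cones by the Mellin transform, critical weights included. Boundary
operators differentiated up to order $2m-1$ appear in~\cite{Gsolv,G}. What we
add is the multiplier $M$ and the resulting argument.

Section~\ref{sSet} contains the setting. The main theorem is stated and
completely proved in Sec.~\ref{sMain}. The two remaining sections are not
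needed for it. They recover the other theorems of~\cite{G}: the border case
(Sec.~\ref{sBorder}) and the necessity of the conditions
(Sec.~\ref{sViol}). Apart from standard facts on Sobolev spaces and linear
ordinary differential equations, we use only the three classical results
stated in the Appendix.

\section{Setting of Nonlocal Problems}\label{sSet}

\subsection{The Problem in a Bounded Domain}

Let $G\subset\mathbb R^2$ be a bounded domain and
$\cK=\{g_1,\dots,g_N\}\subset\partial G$. The set $\partial G\setminus\cK$
consists of finitely many open $C^\infty$ curves $\Gamma_i$. Near $g_j$, in
suitable polar coordinates, $G$ coincides with the angle
$K_j=\{r>0,\ |\omega|<\omega_j\}$, $0<\omega_j<\pi$. We write $W^k=W^k_2$ for
the Sobolev spaces, $W^{k-1/2}$ for the spaces of their traces, and
$\cO_\delta$ for the $\delta$-neighborhood of $\cK$. Throughout,
$$
n=2m,\qquad \ell\in\{0,\dots,n-1\}.
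$$
The problem is
\begin{equation}\label{eProb}
\bP u=f_0\ \text{ in }G,\qquad
\bB^0_{i\mu}u+\bB^1_{i\mu}u+\bB^2_{i\mu}u=f_{i\mu}\ \text{ on }\Gamma_i
\quad(\mu=1,\dots,m).
\end{equation}
All differential operators have complex $C^\infty$ coefficients, and the next
three conditions are always assumed.

\begin{condition}
The operator $\bP$ has order $n$ and is properly elliptic on $\overline G$.
The differential operators $\bB^0_{i\mu}$ have orders $m_{i\mu}\le n-1$ and
satisfy the Lopatinsky condition on $\overline{\Gamma_i}$.
\end{condition}

\begin{condition}
For some small $\varepsilon$, we have
$\bB^1_{i\mu}u=\sum_s(B_{i\mu s}(\zeta u))\circ\Omega_{is}$ on
$\Gamma_i\cap\cO_\varepsilon$ and $\bB^1_{i\mu}u=0$ elsewhere. The sum is
finite, $B_{i\mu s}$ are differential operators of order $m_{i\mu}$, and
$\zeta$ is a cut-off function of sufficiently small support, equal to $1$ near
$\cK$. The diffeomorphism $\Omega_{is}$ maps $\Gamma_i\cap\cO_\varepsilon$
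into $G$ and the end points of $\Gamma_i$ into $\cK$. In the local coordinates
it is a rotation followed by a homothety.
\end{condition}

\begin{condition}\label{cB2}
For some $\varkappa>0$, the linear operators
$\bB^2_{i\mu}:W^n(G\setminus\overline{\cO_\varkappa})\to
W^{n-m_{i\mu}-1/2}(\Gamma_i)$ are bounded.
\end{condition}

In~\cite{G}, a second estimate is imposed on $\bB^2_{i\mu}$, and $\cK$ is
taken to be a single orbit of the maps $\Omega_{is}$. We need neither
assumption.

\begin{definition}
Let $f_0\in L_2(G)$ and $f_{i\mu}\in W^{n-m_{i\mu}-1/2}(\Gamma_i)$. A
\emph{generalized solution} is a function $u\in W^\ell(G)$ that belongs to
$W^n(G\setminus\overline{\cO_\delta})$ for each $\delta>0$ and
satisfies~\eqref{eProb} away from $\cK$.
\end{definition}

\subsection{Model Problems}

Let $K$ be the disjoint union of the angles $K_j$, and $S$ that of the
intervals $(-\omega_j,\omega_j)$. A polynomial on $K$ means one polynomial on
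each angle. The symbol $\|\cdot\|$ stands for the norm in $L_2(S)$.

Each of the $2N$ sides of $K$ carries $m$ boundary conditions. We number these
conditions by $\nu=1,\dots,nN$. Let $m_\nu$ be the order of the $\nu$th
condition, $\tau_\nu$ the unit vector of its side, and $d_\nu=n-1-m_\nu$. Near
$\cK$, the operators $\bB^0_{i\mu}+\bB^1_{i\mu}$ take the form
$$
(\bB_\nu U)(r)=\sum_{x\in\Sigma_\nu}\big(A_{\nu x}(y,\partial_y)U\big)(rx),
$$
where $A_{\nu x}$ are differential operators of order $m_\nu$. The finite set
$\Sigma_\nu$ consists of $\tau_\nu$, which gives the local term, and of
\emph{interior} points of $K$.

Let $\xi$ be a smooth cut-off function equal to $1$ near $\cK$, with small
support contained in $\cO_\varkappa$. Given a generalized solution $u$, we
regard $U=\xi u$ as a function on $K$. It belongs to $W^\ell(K)$, and to $W^n$
away from the vertices. Since $\bB^2_{i\mu}u$ is as smooth as $f_{i\mu}$ by
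Condition~\ref{cB2}, we have
\begin{equation}\label{eLoc}
\bP U\in L_2(K),\qquad (\bB_\nu U)(r)=\Psi_\nu(r\tau_\nu)\quad
\text{with }\Psi_\nu\in W^{n-m_\nu}(K).
\end{equation}
We may assume that $U$, $\Psi_\nu$, and all $U(rx)$ vanish for $r\ge1$.
Clearly, $u\in W^n(G)$ if and only if $U\in W^n(K)$.

Let $\cP$ and $A^0_{\nu x}$ be the principal parts of $\bP$ and $A_{\nu x}$
with coefficients frozen at the vertices, and let $\cB_\nu$ be formed from the
$A^0_{\nu x}$. Let $\nabla^k$ be the array of all $2^k$ partial derivatives of
order $k$. For $\varphi=\varphi(\omega)$ and $z\in\bbC$, define $P(z)$,
$B_\nu(z)$, and $D_k(z)$ by
\begin{gather*}
\cP(r^z\varphi)=r^{z-n}P(z)\varphi,\qquad
\cB_\nu(r^z\varphi)=r^{z-m_\nu}B_\nu(z)\varphi,\\
\nabla^k(r^z\varphi)=r^{z-k}D_k(z)\varphi.
\end{gather*}
Since $|\partial_r^{n-k}\nabla^kV|\le|\nabla^nV|$, we have
\begin{equation}\label{eDk}
|(z-k)(z-k-1)\cdots(z-n+1)|\,\|D_k(z)\varphi\|\le\|D_n(z)\varphi\|
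\qquad(0\le k<n).
\end{equation}
The entire operator-valued function
$$
L(z)=(P(z),\{B_\nu(z)\}):W^n(S)\to L_2(S)\times\bbC^{nN}
$$
is the operator $\tilde{\mathcal L}(\lambda)$ of~\cite{G}, with $z=i\lambda$.
If $L(z_0)\varphi_0=0$ and $\varphi_0\ne0$, then $z_0$ is an
\emph{eigenvalue} and $\varphi_0$ an \emph{eigenvector}. A solution
$\varphi_1$ of $L(z_0)\varphi_1+L'(z_0)\varphi_0=0$ is an \emph{associated
vector}.

\section{Preservation of Smoothness}\label{sMain}

\subsection{Formulation of the Main Result}

For an integer $s\ge0$, let $\Pi_s$ be the space of those $\varphi$ for which
$r^s\varphi$ is a polynomial. Its dimension is $(s+1)N$. Let $\{e_\nu\}$ be the
standard basis of $\bbC^{nN}$.

\begin{condition}\label{cLine}
There are no eigenvalues with $\Re z=n-1$.
\end{condition}

\begin{definition}
An eigenvalue $s$ is \emph{proper} if it is a nonnegative integer,
$\ker L(s)\subset\Pi_s$, and no eigenvector has an associated vector.
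\end{definition}

\begin{condition}\label{cProper}
Every eigenvalue with $\ell-1<\Re z<n-1$ is proper.
\end{condition}

\begin{condition}\label{cPoly}
If $s$ is an integer, $\ell\le s\le n-2$, and $m_\nu\le s$, then the equation
$L(s)\varphi=(0,e_\nu)$ has a solution in $\Pi_s$.
\end{condition}

\begin{remark}
Conditions~\ref{cLine} and~\ref{cProper} are those of~\cite{G}. Let $C_s$ be
the span of the $e_\nu$ with $m_\nu\le s$. Conditions~3.3 and~3.4 of~\cite{G}
require, for $\ell\le s\le n-2$ and $c\in C_s$, that $L(s)\varphi=(0,c)$ be
solvable with all solutions in $\Pi_s$, and that $C_s\ne\bbC^{nN}$ if $s$ is an
eigenvalue. They obviously imply Condition~\ref{cPoly}. Under
Condition~\ref{cProper} the converse holds too, because then
$\ker L(s)\subset\Pi_s$ and $\dim C_s\le\dim\Pi_s<nN$. Thus the following
theorem is Theorem~3.1 of~\cite{G}.
\end{remark}

\begin{theorem}\label{tMain}
Under Conditions~\ref{cLine}--\ref{cPoly}, every generalized solution
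of~\eqref{eProb} belongs to $W^{2m}(G)$.
\end{theorem}

\subsection{Proof of the Main Result}

We have $\partial_r^{n-m_\nu}r^{z-m_\nu}=q_\nu(z)r^{z-n}$, where
$$
q_\nu(z)=(z-m_\nu)(z-m_\nu-1)\cdots(z-n+1).
$$
So, for $V=r^z\varphi$, the passage from $\cP V$ and
$\partial_r^{n-m_\nu}\cB_\nu V$ to $\nabla^nV$ is given by
$$
M(z)(f,c)=D_n(z)L(z)^{-1}\big(f,\{c_\nu/q_\nu(z)\}\big).
$$
We measure its argument in the norm $|(f,c)|_z=\|f\|+(1+|z|)^{-1/2}|c|$.

Let $X_a$ be the space of functions $v$ that vanish for $r\ge1$ and satisfy
$r^av\in L_2(K)$. The Mellin transform is
$\widehat v(z)=\int_0^\infty r^{-z-1}v\,dr$. By Lemma~\ref{aPW}, the inclusion
$v\in X_a$ means that $\widehat{r^nv}$ is holomorphic for $\Re z<n-1-a$, with
bounded $L_2$ norms on vertical lines. We shall start from
$\nabla^nU\in X_{n+1}$ and lower the weight to zero.

\begin{lemma}\label{lRough}
We have $\nabla^nU\in X_{n+1}$. The function $L(z)^{-1}$ is meromorphic, with
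poles at the eigenvalues. In each vertical strip of finite width,
\begin{equation}\label{eM}
\|M(z)(f,c)\|\le C|(f,c)|_z
\end{equation}
for all sufficiently large $|z|$. In particular, $M$ has finitely many poles in
such a strip.
\end{lemma}

\begin{proof}
1. Let $\bP^{(t)}=t^n\bP(ty,t^{-1}\partial_y)$, and let $\bB_\nu^{(t)}$ be
formed from the operators $t^{m_\nu}A_{\nu x}(ty,t^{-1}\partial_y)$. Their
coefficients depend smoothly on $t\ge0$, and $t=0$ gives $\cP$ and $\cB_\nu$.
Put $I=(1/2,4)$, $Q=K\cap\{1<r<2\}$, and $Q'=K\cap\{1/T<r<T\}$ with $T$ large.
For $V\in W^n(Q')$, uniformly in small $t\ge0$,
\begin{equation}\label{eADN}
\|\nabla^nV\|_{L_2(Q)}\le C\Big(\|\bP^{(t)}V\|_{L_2(Q')}
+\sum_\nu\|\bB^{(t)}_\nu V\|_{W^{n-m_\nu-1/2}(I)}+\|V\|_{L_2(Q')}\Big).
\end{equation}
Indeed, Lemma~\ref{aADN} in $K\cap\{r\in I\}$ gives this inequality with only
the local terms of $\bB_\nu^{(t)}$. Each other term is a trace on a segment
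$\overline Ix$ lying strictly inside $Q'$. By the trace theorem and the
interior case of Lemma~\ref{aADN}, its norm is at most
$C(\|\bP^{(t)}V\|_{L_2(Q')}+\|V\|_{L_2(Q')})$.

2. Take $V(y)=U(ty)$. The left-hand side of~\eqref{eADN} is
$t^{n-1}\|\nabla^nU\|_{L_2(tQ)}$. The right-hand side is $O(t^{-1})$
by~\eqref{eLoc}, because
$\|v(t\,\cdot)\|_{W^k(K)}\le t^{-1}\|v\|_{W^k(K)}$ for $t\le1$. Hence
$\|r^{n+1}\nabla^nU\|_{L_2(tQ)}\le Ct$. Summing over small $t=2^{-k}$ gives
$\nabla^nU\in X_{n+1}$.

3. Take $t=0$ and $V=r^z\varphi$, with $z$ in the strip and $|z|\ge1$. The
bound $\|r^{z-m_\nu}\|_{W^k(I)}\le C|z|^k$ holds for integers $k\ge0$, and so
for half-integers by interpolation. Therefore
$$
\|D_n(z)\varphi\|\le C\Big(\|P(z)\varphi\|
+\sum_\nu|z|^{n-m_\nu-1/2}|B_\nu(z)\varphi|+\|\varphi\|\Big).
$$
For large $|z|$, the last term is absorbed by the left-hand side,
by~\eqref{eDk} with $k=0$. In particular, $L(z)$ is then injective.

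By ellipticity, $P(z)$ is an ordinary differential operator of order $n$ whose
leading coefficient has no zeros and does not depend on $z$. Solving the Cauchy
problem on each of the $N$ intervals reduces $L(z)\varphi=(f,c)$ to a square
linear system of size $nN$ that is entire in $z$. Its determinant vanishes
exactly at the eigenvalues, hence not identically. So $L(z)^{-1}$ exists at all
other points and is meromorphic. Since $q_\nu$ has degree $n-m_\nu$, the last
estimate gives~\eqref{eM}.
\end{proof}

The spectral conditions enter only through the next lemma.

\begin{lemma}\label{lPoles}
Under Conditions~\ref{cProper} and~\ref{cPoly}, $M$ has no poles with
$\ell-1<\Re z<n-1$. Under Condition~\ref{cLine}, it has no poles with
$\Re z=n-1$.
\end{lemma}

\begin{proof}
A pole must be an eigenvalue or a zero of some $q_\nu$. So we need only examine
the integers $s$ with $\ell\le s\le n-1$. Note that $D_n(s)\Pi_s=0$, since
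$s<n$.

1. \emph{The function $D_nL^{-1}$ is holomorphic at $s$.} We may assume that
$s$ is an eigenvalue, and then it is proper. Let
$L(z)^{-1}=(z-s)^{-p}(T_0+(z-s)T_1+\cdots)$ with $T_0\ne0$. Multiplying by
$L(z)$ gives $L(s)T_0=0$. If $p\ge2$, it also gives $L(s)T_1+L'(s)T_0=0$, which
produces an associated vector. Thus $p=1$, and $D_n(s)T_0=0$ because $T_0$
takes values in $\ker L(s)\subset\Pi_s$.

2. \emph{If $\varphi\in\Pi_s$, then $D_n(z)L(z)^{-1}L(s)\varphi$ vanishes at
$z=s$.} This follows from step~1 and the identity
$$
D_n(z)L(z)^{-1}L(s)\varphi
=D_n(z)\varphi-D_n(z)L(z)^{-1}\big(L(z)-L(s)\big)\varphi.
$$

3. Suppose that $q_\nu(s)=0$, that is, $m_\nu\le s$. This zero is simple, so by
step~2 it is cancelled provided that $(0,e_\nu)\in L(s)\Pi_s$. For $s\le n-2$
this is Condition~\ref{cPoly}. For $s=n-1$, the operator $L(s)$ is injective by
Condition~\ref{cLine} and maps $\Pi_s$ into $\{0\}\times\bbC^{nN}$. Both spaces
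have dimension $nN$, so this map is onto.
\end{proof}

\begin{lemma}\label{lGain}
Let $\nabla^nU\in X_a$, $0\le b<a\le b+1$, and $\beta=n-1-b$. If $M$ has no
poles with $\Re z=\beta$ and none with $\ell-1<\Re z<\beta$, then
$\nabla^nU\in X_b$.
\end{lemma}

\begin{proof}
1. \emph{Freezing the coefficients.} Repeated use of Hardy's inequality
(Lemma~\ref{aHardy}) gives
$$
\varrho:=r|\nabla^nU|+\sum_{k<n}|\nabla^kU|\in X_{a-1}\subset X_b.
$$
Since $|(\bP-\cP)U|\le C\varrho$, we have $\cP U\in X_b$. Put
$h_\nu=\partial_r^{d_\nu}\cB_\nu U$. By~\eqref{eLoc}, $h_\nu(r)$ is a finite
sum of terms $H(rx)$, where
$$
H=(\tau_\nu\cdot\nabla)^{d_\nu}\Psi_\nu\qquad\text{or}\qquad
H=(x\cdot\nabla)^{d_\nu}(A^0_{\nu x}-A_{\nu x})U.
$$
In the first case $\nabla H\in X_0$, and in the second
$|\nabla H|\le C\varrho$. So $\nabla H\in X_b$ in both.

2. \emph{Transforming the data.} For such an $H$, Hardy's inequality gives
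$r^{-1}H\in X_{b'}$ for all $b'>b$. Hence $\psi=\widehat{r^{n-1}H}$ is
holomorphic for $\Re z<\beta$ with values in $W^1(S)$, and
$$
\|(z-n+1)\psi\|^2+\|\partial_\omega\psi\|^2=\|\widehat{r^n\nabla H}\|^2.
$$
The elementary inequality
$\max|\psi|^2\le C(t\|\psi\|^2+t^{-1}\|\partial_\omega\psi\|^2)$, $t\ge1$,
taken with $t=1+|z|$, now yields
\begin{equation}\label{eTrace}
(1+|z|)^{-1/2}\max_\omega|(z-n+1)\psi|\le C\|\widehat{r^n\nabla H}\|.
\end{equation}
The transform of $r^{n-1}H(rx)$ is $|x|^{z-n+1}$ times the value of $\psi$ at
the polar angle of $x$. By Lemma~\ref{aPW}, the function
$$
\Phi=(\Phi_0,\{\Phi_\nu\})
=\big(\widehat{r^n\cP U},\ \{(z-n+1)\widehat{r^{n-1}h_\nu}\}\big)
$$
is therefore holomorphic for $\Re z<\beta$, and
\begin{equation}\label{ePhi}
\sup_{\beta-1\le\sigma<\beta}\ \int_{\Re z=\sigma}|\Phi(z)|_z^2\,|dz|<\infty.
\end{equation}

3. \emph{Transforming the solution.} For sufficiently negative $\Re z$, the
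transforms of all $r^k\nabla^kU$, $k\le n$, converge, and $r\partial_r$ turns
into multiplication by $z$. Thus $\widehat{r^k\nabla^kU}=D_k\widehat U$,
$\Phi_0=P\widehat U$, and $\Phi_\nu=q_\nu B_\nu\widehat U$. The formula
$\widehat U=L^{-1}(\Phi_0,\{\Phi_\nu/q_\nu\})$ continues $\widehat U$ to a
meromorphic $W^n(S)$-valued function for $\Re z<\beta$. Accordingly,
\begin{equation}\label{eKey}
\widehat{r^n\nabla^nU}=D_n\widehat U=M\Phi
\end{equation}
continues to the same half-plane.

4. \emph{The continuation has no poles.} For $\Re z>\ell-1$ this is so by the
hypothesis on $M$. Since $\nabla^\ell U\in X_0$, the Cauchy--Schwarz inequality
gives
$$
\|D_\ell(z)\widehat U(z)\|=\|\widehat{r^\ell\nabla^\ell U}(z)\|
\le C(\ell-1-\Re z)^{-1/2}\qquad(\Re z<\min(\ell-1,\beta)).
$$
This growth is slower than that at a pole. Hence $D_\ell\widehat U$ has no
poles with $\Re z\le\ell-1$, and neither has
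$D_n(z)\widehat U=D_{n-\ell}(z-\ell)D_\ell(z)\widehat U$.

Surround the poles of $M$ in the strip $\beta-1\le\Re z\le\beta$ by small disks
whose closures lie in $\Re z<\beta$. On these disks, $M\Phi$ is holomorphic and
bounded. On the rest of the strip, \eqref{eM} holds by Lemma~\ref{lRough} and
compactness. By~\eqref{ePhi}, the $L_2$ norms of $M\Phi$ on the lines
$\Re z=\sigma$, $\beta-1\le\sigma<\beta$, are bounded. Since
$n-1-a\ge\beta-1$, Lemma~\ref{aPW} gives $\nabla^nU\in X_b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tMain}]
By Lemmas~\ref{lRough} and~\ref{lPoles}, we can choose
$n+1=a_0>a_1>\dots>a_p=0$, with steps at most $1$, so that the lines
$\Re z=n-1-a_k$, $k\ge1$, contain no poles of $M$. We have
$\nabla^nU\in X_{a_0}$, and Lemma~\ref{lGain} applies at each step. Hence
$\nabla^nU\in X_0$. Hardy's inequality with $a=1$ puts the lower derivatives in
$X_0$ as well, so $U\in W^n(K)$.
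\end{proof}

\section{The Border Case: Consistency Conditions}\label{sBorder}

In this section we assume Conditions~\ref{cProper} and~\ref{cPoly} and replace
Condition~\ref{cLine} by the following one.

\begin{condition}\label{cBorder}
The number $n-1$ is a proper eigenvalue, and there are no other eigenvalues with
$\Re z=n-1$.
\end{condition}

Here and in Sec.~\ref{sViol} we use a standard formula. A \emph{power function
of order $z_0$} is a finite sum $r^{z_0}\sum_k\varphi_k(\omega)\ln^kr$ with
smooth $\varphi_k$. For any $z_0$ and smooth $f$, the function
\begin{equation}\label{eRes}
V=k!\,\Res_{z=z_0}\,(z-z_0)^{-k-1}r^zL(z)^{-1}(f,c)
\end{equation}
is of this kind. Applying the operators under the residue sign, we find
$\cP V=fr^{z_0-n}\ln^kr$ and $\cB_\nu V=c_\nu r^{z_0-m_\nu}\ln^kr$. A power
function that is a polynomial is necessarily homogeneous of degree $z_0$.

\subsection{Smoothness of a Given Solution}

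Let $E\subset\bbC^{nN}$ be the space of the constant vectors
$\{\partial_r^{d_\nu}\cB_\nu V\}$, where $V$ runs over the homogeneous
polynomials of degree $n-1$. Since $\Pi_{n-1}$ has dimension $nN$ and contains
an eigenvector, $E\ne\bbC^{nN}$.

\begin{definition}\label{dCons}
A family $Z_\nu\in W^{d_\nu+1/2}(0,\varepsilon)$ is \emph{consistent} if
$$
\int_0^\varepsilon\dist\big(\{Z_\nu^{(d_\nu)}(r)\},E\big)^2\,\frac{dr}r<\infty.
$$
It is \emph{regular} if $Z_\nu^{(k)}(0)=0$ for all $k<d_\nu$.
\end{definition}

On polynomials of degree $n-1$, the operators $\partial_r^{d_\nu}\cB_\nu$
coincide with the local operators $\hat\cB_{j\sigma\mu}$ of~\cite{G}, because
derivatives of order $n-1$ are constant. So $E$ is cut out by the linear
relations among the $\hat\cB_{j\sigma\mu}$, and our notion of consistency is
that of~\cite[Definition~4.1]{G}.

\begin{theorem}[{\cite[Theorem~4.1]{G}}]\label{tBorder}
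If $u$ is a generalized solution, then $U\in C^{n-2}(\overline K)$. Let $W$ be
the Taylor polynomial of $U$ of degree $n-2$ at the vertices. Then
$u\in W^n(G)$ if and only if the family $\bB_\nu(U-W)$ is consistent.
\end{theorem}

\begin{proof}
1. Lemmas~\ref{lRough}--\ref{lGain} give $\nabla^nU\in X_a$ for all $a>0$. By
the inequalities of Hardy and H\"older, $U\in W^n_{3/2}(K)$. Hence
$U\in C^{n-2,2/3}(\overline K)$, and $\nabla^{n-1}U$ has traces in $L_2$ on
rays. In particular, $h=\{h_\nu\}\in L_2(0,1)$. For small $r$, the difference
$$
\partial_r^{d_\nu}\bB_\nu(U-W)-h_\nu
=\partial_r^{d_\nu}(\bB_\nu-\cB_\nu)(U-W)
$$
is bounded by $Cr^{2/3}+Cr\sum_x|\nabla^{n-1}U(rx)|$, which lies in
$L_2(dr/r)$. So the consistency in question means that
$\dist(h,E)\in L_2(dr/r)$.

2. By step~1 in the proof of Lemma~\ref{lPoles}, $D_nL^{-1}$ is holomorphic at
$n-1$. As $q_\nu'(n-1)=d_\nu!$, the pole of $M$ there is at most simple, with
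residue
$$
(f,c)\mapsto Rc=(D_nL^{-1})\big|_{z=n-1}(0,\{c_\nu/d_\nu!\}).
$$
We claim that $\ker R=E$. Step~2 of the same proof gives $E\subset\ker R$.
Conversely, apply~\eqref{eRes} with $z_0=n-1$ and $k=0$ to
$(0,\{c_\nu/d_\nu!\})$. Then $\nabla^nV=r^{-1}Rc$ and
$\partial_r^{d_\nu}\cB_\nu V=c_\nu$. If $Rc=0$, then $V$ is a polynomial, so
$c\in E$.

3. Steps 1--3 in the proof of Lemma~\ref{lGain} do not use the hypothesis on
$M$. We apply them with $a=1/2$ and $b=0$. The function
$v=\nabla^nU-r^{-1}Rh(r)$ lies in $X_{1/2}$, and~\eqref{eKey} gives
$$
\widehat{r^nv}=M_1\Phi,\qquad M_1(z)(f,c)=M(z)(f,c)-\frac{Rc}{z-n+1}.
$$
The function $M_1$ has no poles in the strip $n-3/2\le\Re z\le n-1$, so it
satisfies~\eqref{eM} throughout this strip. By~\eqref{ePhi} and
Lemma~\ref{aPW},
$$
\nabla^nU-r^{-1}Rh(r)\in L_2(K).
$$
Thus $U\in W^n(K)$ if and only if $\|Rh\|\in L_2(dr/r)$. By step~2, $\|Rc\|$ is
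comparable to $\dist(c,E)$.
\end{proof}

\subsection{Smoothness of All Solutions}

Write $f_\nu(r)$ and $B^v_\nu(r)$ for $f_{i\mu}$ and $\bB^2_{i\mu}v$ in the
local coordinates. For $v\in W^n(G)$ and a polynomial $W$ of degree at most
$n-2$, put
$$
Y_\nu(v,W)=B^v_\nu+\bB_\nu W.
$$
Let $\cH_0$ be the space of boundary data such that each $f_{i\mu}$ is the trace
of a function $w$ with $\dist(y,\cK)^{k-n+m_{i\mu}}\nabla^kw\in L_2(G)$ for
$k\le n-m_{i\mu}$. For such data, the trace theorem in the variables
$(\ln r,\omega)$ gives $r^{k-d_\nu}f_\nu^{(k)}\in L_2(dr/r)$ for $k\le d_\nu$.
So they are regular and consistent.

\begin{theorem}[{\cite[Theorems~4.2--4.4]{G}}]\label{tAll}
\leavevmode
\begin{enumerate}
\item There is a generalized solution in $W^{n-1}(G)\setminus W^n(G)$ whose
boundary data are not consistent.
\item All generalized solutions with consistent boundary data belong to
$W^n(G)$ if and only if every family $Y(v,W)$ is consistent.
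\item If every regular family $Y(v,W)$ is consistent, then all generalized
solutions with regular consistent boundary data belong to $W^n(G)$. Otherwise,
some generalized solution with boundary data in $\cH_0$ does not.
\end{enumerate}
\end{theorem}

\begin{proof}
1. \emph{Sufficiency.} Given $u$, take $v=(1-\xi)u$ and $W$ from
Theorem~\ref{tBorder}. Near the vertices,
$\bB_\nu(U-W)=f_\nu-Y_\nu(v,W)$. The left-hand side is regular, so $Y(v,W)$ is
regular whenever $\{f_\nu\}$ is. Theorem~\ref{tBorder} now gives the positive
statements in parts 2 and~3.

2. \emph{A construction.} Let $v$, $W$, and polynomials $p_\nu(r)$ be such that
$Z_\nu=p_\nu-Y_\nu(v,W)$ is regular but not consistent. We construct a
generalized solution in $W^{n-1}(G)\setminus W^n(G)$ whose boundary data near
$\cK$ equal $p_\nu$ modulo $\cH_0$.

Multiply $Z_\nu$ by a cut-off function equal to $1$ near $r=0$. On the line
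$\Re z=n-3/2$, which contains no eigenvalues, put
$\varphi(z)=L(z)^{-1}(0,\{\widehat{r^{m_\nu}Z_\nu}\})$. Regularity and the
embedding $W^{1/2}\subset L_4$ give $Z_\nu^{(k)}=O(r^{d_\nu-k-1/4})$ for
$k<d_\nu$. So we may integrate by parts:
$$
q_\nu\widehat{r^{m_\nu}Z_\nu}=(z-n+1)\widehat{r^{n-1}Z_\nu^{(d_\nu)}}.
$$
Here $Z_\nu^{(d_\nu)}$ is the trace of a function from $W^1(K)$. By
\eqref{eTrace}, \eqref{eM}, and~\eqref{eDk}, all $\|D_k(z)\varphi(z)\|$,
$k\le n$, are square integrable on the line. By Plancherel's theorem, the
inverse transform $V$ of $\varphi$ satisfies
\begin{equation}\label{eV}
\cP V=0,\qquad\cB_\nu V=Z_\nu,\qquad
r^{k-n+1/2}\nabla^kV\in L_2(K)\quad(k\le n).
\end{equation}

Put $u=\xi(V+W)+(1-\xi)v$. By~\eqref{eV}, $u\in W^{n-1}(G)$ and
$\bP u\in L_2(G)$. Since $B^u_\nu=B^v_\nu$, the boundary data near $\cK$ are
$p_\nu+(\bB_\nu-\cB_\nu)V$. The last term is of class $\cH_0$. Indeed,
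\eqref{eV} gives $r^{k-n+m_\nu}\nabla^k(A_{\nu x}-A^0_{\nu x})V\in L_2$ near
the vertices for $k\le n-m_\nu$, and this property survives a cut-off in
$\omega$, a rotation, and a homothety. By Theorem~\ref{tBorder}, $V$ is of
class $C^{n-2}$ at the vertices, and~\eqref{eV} forces its Taylor polynomial to
vanish. Thus that of $U$ is $W$. Near the vertices,
$\bB_\nu(U-W)=Z_\nu+(\bB_\nu-\cB_\nu)V$, which is not consistent. Hence
$u\notin W^n(G)$.

3. \emph{Necessity.} For part~1, take $v=0$, $W=0$, and
$p_\nu=c_\nu r^{d_\nu}/d_\nu!$ with $c\notin E$. For parts 2 and~3, take an
inconsistent $Y(v,W)$ and let $p_\nu$ be the Taylor polynomial of $Y_\nu(v,W)$
of degree $d_\nu-1$. The resulting boundary data are consistent. If $Y(v,W)$ is
regular, then $p_\nu=0$ and the data lie in $\cH_0$.
\end{proof}

\section{Violation of Smoothness}\label{sViol}

The cases not covered by Secs.~\ref{sMain} and~\ref{sBorder} are settled by the
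next theorem. The construction is that of~\cite{G}, with~\eqref{eRes} supplying
the particular solutions.

\begin{theorem}[{\cite[Theorems~5.1 and~5.2]{G}}]
\leavevmode
\begin{enumerate}
\item If some eigenvalue with $\ell-1<\Re z\le n-1$ is not proper, then there is
a generalized solution $u\notin W^n(G)$ with boundary data in $\cH_0$.
\item If Condition~\ref{cPoly} fails, then there is a generalized solution
$u\notin W^n(G)$ whose boundary data near $\cK$ are, modulo $\cH_0$,
polynomials of degrees at most $n-m_\nu-2$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. We first find a nonpolynomial power function $V_0$ of order $z_0$,
$\ell-1<\Re z_0\le n-1$, with $\cP V_0=0$. In part~1, take
$r^{z_0}\varphi_0$ for a suitable eigenvector $\varphi_0$, or else
$r^{z_0}(\varphi_0\ln r+\varphi_1)$ with an associated vector $\varphi_1$. Then
all $\cB_\nu V_0$ vanish. In part~2, let the condition fail for $s$ and $\nu'$,
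and apply~\eqref{eRes} with $z_0=s$ and $k=0$ to $(0,e_{\nu'})$. Then
$\cB_\nu V_0=\delta_{\nu\nu'}r^{s-m_\nu}$, and $V_0$ is not a polynomial by the
choice of $s$ and $\nu'$.

2. Taylor expansion of the coefficients gives $\bP\sim\cP+\sum_{j\ge1}\cP_j$
and $\bB_\nu\sim\cB_\nu+\sum_{j\ge1}\cB_{\nu j}$. Here $\cP_j$ and
$\cB_{\nu j}$ change the order of a power function by $j-n$ and $j-m_\nu$.
Using~\eqref{eRes}, choose power functions $V_k$ of order $z_0+k$,
$k=1,\dots,n$, with
$$
\cP V_k=-\sum_{j=1}^k\cP_jV_{k-j},\qquad
\cB_\nu V_k=-\sum_{j=1}^k\cB_{\nu j}V_{k-j}.
$$
Let $V=V_0+\dots+V_n$. Since $\Re z_0>-1$, we have $\bP V=O(1)$ and
$\bB_\nu V-\cB_\nu V_0=O(r^{n-m_\nu})$ as $r\to0$, and each differentiation
costs a factor $r^{-1}$. So the latter remainder is of class $\cH_0$.

The function $u=\xi V$ belongs to $W^\ell(G)$ because $\Re z_0>\ell-1$, and
$\bB^2_{i\mu}u=0$. It is therefore a generalized solution with data of the
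required form. Finally, $\nabla^nV_0$ is a nonzero power function of order
$z_0-n$. Hence $\|\nabla^nV(r,\cdot)\|\ge cr^{\Re z_0-n}\ge c/r$ for small $r$
and some $c>0$, and $u\notin W^n(G)$.
\end{proof}

\appendix
\section{Appendix}

These are the three classical results used above. None of them concerns
nonlocal conditions or corners of the boundary.

\begin{lemma}[Agmon, Douglis, and Nirenberg {\cite[\S15]{ADN}}]\label{aADN}
Let $\Omega'\subset\Omega$ be bounded plane domains with
$\overline{\Omega'}\subset\Omega\cup\Gamma$, where $\Gamma$ is a smooth open
part of $\partial\Omega$ (empty in the interior case). Let $A$ be properly
elliptic of order $2m$ on $\overline\Omega$. Let $A_1,\dots,A_m$ have orders
$k_\mu<2m$ and satisfy the Lopatinsky condition on $\overline\Gamma$, all
coefficients being smooth. Then, for $V\in W^{2m}(\Omega)$,
$$
\|V\|_{W^{2m}(\Omega')}\le C\Big(\|AV\|_{L_2(\Omega)}
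+\sum_\mu\|A_\mu V\|_{W^{2m-k_\mu-1/2}(\Gamma)}+\|V\|_{L_2(\Omega)}\Big).
$$
The constant can be kept fixed under sufficiently small $C^{2m}$ perturbations
of the coefficients.
\end{lemma}

\begin{lemma}[Plancherel, Paley and Wiener]\label{aPW}
If $v\in X_a$, then $\widehat{r^nv}$ is a holomorphic $L_2(S)$-valued function
for $\Re z<n-1-a$, and the integrals of $\|\widehat{r^nv}\|^2$ over vertical
lines in this half-plane are bounded. If $b<a$ and $\widehat{r^nv}$ continues
holomorphically to $\Re z<n-1-b$ with these integrals still bounded, then
$v\in X_b$.
\end{lemma}

This is~\cite[Sec.~19.1 and Theorem~19.2]{Ru} in the variable $-\ln r$, applied
to the coefficients in an orthonormal basis of $L_2(S)$.

\begin{lemma}[Hardy]\label{aHardy}
Let $a>0$. If $v$ belongs to $W^1$ away from the vertices of $K$ and vanishes
for $r\ge1$, then
$\|r^{a-1}v\|_{L_2(K)}\le a^{-1}\|r^a\partial_rv\|_{L_2(K)}$.
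\end{lemma}

This is Minkowski's inequality applied to
$v(y)=-\int_1^\infty(r\partial_rv)(ty)\,dt/t$.

\begin{thebibliography}{99}

\bibitem{Ag} S.~Agmon, On the eigenfunctions and on the eigenvalues of general
elliptic boundary value problems, \emph{Comm. Pure Appl. Math.} \textbf{15}
(1962), 119--147.

\bibitem{ADN} S.~Agmon, A.~Douglis, and L.~Nirenberg, Estimates near the
boundary for solutions of elliptic partial differential equations satisfying
general boundary conditions.~I, \emph{Comm. Pure Appl. Math.} \textbf{12}
(1959), 623--727.

\bibitem{BS} A.~V.~Bitsadze and A.~A.~Samarskii, On some simple generalizations
of linear elliptic boundary problems, \emph{Dokl. Akad. Nauk SSSR}
\textbf{185} (1969), 739--740.

\bibitem{Car} T.~Carleman, Sur la th\'eorie des \'equations int\'egrales et ses
applications, \emph{Verh. Internat. Math.-Kongr. Z\"urich}, vol.~1, 1932.

\bibitem{CDN} M.~Costabel, M.~Dauge, and S.~Nicaise, Mellin analysis of weighted
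Sobolev spaces with nonhomogeneous norms on cones, in \emph{Around the Research
of Vladimir Maz'ya~I}, Springer, 2010; hal-00402645.

\bibitem{Da} M.~Dauge, \emph{Elliptic Boundary Value Problems on Corner
Domains}, Lecture Notes in Math. 1341, Springer, 1988.

\bibitem{Gas} P.~Gurevich, Asymptotics of solutions for nonlocal elliptic
problems in plane angles, arXiv:1404.4481.

\bibitem{Gsolv} P.~Gurevich, Solvability of nonlocal elliptic problems in
Sobolev spaces, arXiv:1404.5148.

\bibitem{G05} P.~Gurevich, Generalized solutions of nonlocal elliptic problems,
\emph{Math. Notes} \textbf{77} (2005), 614--629.

\bibitem{G06} P.~Gurevich, The consistency conditions and the smoothness of
generalized solutions of nonlocal elliptic problems, \emph{Adv. Differential
Equations} \textbf{11} (2006), 305--360.

\bibitem{G} P.~Gurevich, Smoothness of generalized solutions for higher-order
elliptic equations with nonlocal boundary conditions, arXiv:1406.6195.

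\bibitem{G12} P.~Gurevich, Elliptic problems with nonlocal boundary conditions
and Feller semigroups, \emph{J. Math. Sci.} \textbf{182} (2012), 255--440.

\bibitem{Kon} V.~A.~Kondrat'ev, Boundary value problems for elliptic equations
in domains with conical or angular points, \emph{Trudy Moskov. Mat. Obshch.}
\textbf{16} (1967), 209--292.

\bibitem{Ru} W.~Rudin, \emph{Real and Complex Analysis}, 3rd ed., McGraw-Hill,
1987.

\bibitem{Sk86} A.~L.~Skubachevskii, Elliptic problems with nonlocal conditions
near the boundary, \emph{Mat. Sb.} \textbf{129(171)} (1986), 279--302.

\bibitem{Sk90} A.~L.~Skubachevskii, Model nonlocal problems for elliptic
equations in dihedral angles, \emph{Differ. Uravn.} \textbf{26} (1990).

\bibitem{Sk01} A.~L.~Skubachevskii, Regularity of solutions for some nonlocal
elliptic problem, \emph{Russian J. Math. Phys.} \textbf{8} (2001), 365--374.

\end{thebibliography}

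\end{document}
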